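\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\calclayout

\newcommand{\R}{\mathbb{R}}
\newcommand{\pt}{\partial_t}
\newcommand{\eps}{\varepsilon}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\n}[1]{\Vert#1\Vert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{system}[theorem]{System}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

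\title[Data assimilation for the 3D MHD from the exterior field]{The exterior magnetic field determines the flow: generic observability and data assimilation for the magnetohydrodynamic equations in 3D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider the 3D rotating Boussinesq magnetohydrodynamic (MHD) equations in a bounded conductor surrounded by an insulator, which is the standard model of the geodynamo. For arbitrary physical parameters and a generic smooth, time-independent boundary temperature, we prove that one component of the magnetic field, observed in any open set \emph{outside} the fluid during any time interval, determines the velocity, magnetic field and temperature everywhere inside. The only exceptions are the solutions with no magnetic field at all. The same holds for isothermal MHD with a generic steady force. For an open dense set of boundary temperatures or forces, a variational data assimilation algorithm using finitely many exterior point measurements converges exponentially, from any first guess and stably under noise, to every strong solution that obeys a given $H^1$ bound and a given lower bound on its magnetic energy. We also show that magnetic data alone generically suffice for the periodic 2D MHD equations, which addresses a question of Biswas, Hudson, Larios and Pei.
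\end{abstract}
\maketitle

\section{Introduction}
The liquid core of the Earth cannot be instrumented. Nearly everything known about its motion is inferred from the magnetic field measured far outside it, and a similar difficulty arises for other planets and for opaque liquid metals in the laboratory. The exterior field is a potential field, so at each instant it amounts to one scalar function on the boundary. The unknown state consists of two vector fields and a temperature in a three-dimensional region. Geomagnetic data assimilation rests on the hope that the magnetohydrodynamic (MHD) equations supply the missing information (see, e.g., \cite{FHJ10,LJL14,STK07}). The induction equation alone does not. Backus \cite{Bac68} showed that under the frozen-flux hypothesis even the flow at the core surface is undetermined, and Stefani and Gerbeth \cite{SG00} showed that the interior flow can remain undetermined when the electric potential on the wall is also measured.

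Rigorous convergence results have required much more data. Biswas, Hudson, Larios and Pei \cite{BHLP} applied the feedback method of Azouani, Olson and Titi \cite{AOT14} to the periodic 2D MHD equations, with measurements that involve both fields and cover the whole fluid; see \cite{BDH26} for noisy observations. They asked whether one of the two fields would be enough, and noted an obstruction for the magnetic field: if it vanishes identically, it says nothing about the velocity. In the computations of Hudson and Jolly \cite{HJ19}, feedback with magnetic data alone did not synchronize. The recent uniqueness results \cite{MFYE26,Mok26} concern the induction equation. The first assumes a constant background field in the whole space or the torus, and the second also uses the velocity on part of the boundary. Carleman estimates for the full system \cite{HY23} require velocity data as well. The results of \cite{KKZ23} on small sets of determining functionals allow generic functionals of the entire state, which are not available to an outside observer. We know of no earlier theorem that recovers an MHD flow from its exterior field.

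This paper proves such a theorem, with no smallness condition. In Theorem~\ref{thm unique} and Corollary~\ref{cor ext} we show that, for a generic steady boundary temperature or body force, the obstruction noted in \cite{BHLP} is the only one, even in 3D and with exterior data. Two strong solutions with the same normal field on a small piece of the wall during a short time either coincide or both have zero magnetic field. The genericity assumption cannot be removed (Remark~\ref{rem sharp}). In Theorem~\ref{thm DA} we show that finitely many exterior sensors yield exponentially convergent data assimilation, and that they are determining nodes in the sense of \cite{FT84}. Finally, Theorem~\ref{thm 2D} treats the periodic 2D setting of \cite{BHLP}.

The mechanism is as follows. A weak steady temperature pattern of wavelength $\eps$ on the wall drives a row of convection cells of depth $\eps$. These bend the field lines and leave an imprint on the exterior field, and the large-scale flow distorts the imprint. Five consecutive terms in the expansion of the imprint determine enough normal derivatives of the solution at the wall for unique continuation to apply. Thermal, viscous and magnetic effects contribute at the same order, and the key computation, \eqref{Lambda}, shows that they cannot cancel. No pattern has to be applied in practice, because a generic smooth function already contains such patterns at arbitrarily small scales.

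Two ideas are borrowed from inverse problems. Recovering boundary jets from oscillatory data goes back to Kohn and Vogelius \cite{KV84} and Sylvester and Uhlmann \cite{SU88}. Encoding infinitely many probes in a single source appears in \cite{HLO}; see also \cite{SRM26}. In those works the unknown is a coefficient that does not depend on the probe. Here the unknown is a solution of a nonlinear system, it changes when the probe changes, and its initial value is arbitrary. Lemma~\ref{lem probe} deals with this.

\subsection{Background on Data Assimilation}
Let $S_t$ be the solution operator of an evolution equation, and let $X(t)$ be a reference solution with unknown initial value. During the time window $(k,k+1]$ one collects a finite vector of data
\[
d_k=\cG(X(k))+\delta_k,
\]
where $\cG$ sends a state to the measurements it produces over the next unit of time, and $\delta_k$ is the measurement error. A cycled algorithm combines a forecast $\tilde X_k$ of $X(k)$ with $d_k$ to form an \emph{analysis} $X_k^a$, and then sets $\tilde X_{k+1}=S_1X_k^a$. In the variational method, known as 4D-Var \cite{LDT86} and used for the geodynamo in \cite{LJL14}, the analysis is a regularized least squares fit. In feedback methods it is obtained by adding a linear function of the misfit to the forecast. We treat one algorithm of each type.

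\subsection{Background on the MHD equations}
Let $\Omega\subset\R^3$ be a bounded connected open set with smooth boundary, such as a ball or a spherical shell. Put $\Omega'=\R^3\setminus\overline\Omega$, let $\Omega_\infty$ be the unbounded component of $\Omega'$, and let $n$ be the unit normal pointing \emph{into} $\Omega$. The velocity $u$, magnetic field $B$ and temperature $\theta$ obey the following.

\begin{system}\label{sys MHD}
In $\Omega$,
\begin{subequations}\label{MHD}
\begin{align}
\pt u-\nu\Delta u+u\cdot\nabla u+2\varpi\times u+\nabla p&=B\cdot\nabla B+\theta\bg+f,\qquad \nabla\cdot u=0,\\
\pt B-\lambda\Delta B&=\nabla\times(u\times B),\\
\pt\theta-\kappa\Delta\theta+u\cdot\nabla\theta&=h,
\end{align}
\end{subequations}
with $u=0$ and $\theta=\theta_\partial$ on $\partial\Omega$. Moreover $B=B_0+b$, where $b$ belongs to
\[
\cV_m=\{b\in H^1(\R^3)^3:\ \nabla\cdot b=0\text{ in }\R^3,\ \nabla\times b=0\text{ in }\Omega'\}.
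\]
\end{system}

The diffusivities $\nu,\lambda,\kappa>0$, the rotation vector $\varpi\in\R^3$ and the imposed field $B_0\in\R^3$ are arbitrary constants. A self-excited dynamo has $B_0=0$. The data $\bg,f,h,\theta_\partial$ are smooth up to the boundary and independent of time. As usual, the magnetic equations are understood in the form
\begin{equation}\label{weak}
\frac{d}{dt}\int_{\R^3}b\cdot c+\lambda\int_\Omega(\nabla\times b)\cdot(\nabla\times c)=\int_\Omega(u\times B)\cdot(\nabla\times c)\qquad(c\in\cV_m).
\end{equation}
This includes the benchmark geodynamo model of \cite{Chr01}. For existence theory with an insulating exterior, see \cite{LS60,BSW26}.

We single out one datum $\mu$, called the \emph{drive}, which ranges over a Fr\'echet space $\cP$. All other data are fixed. There are two cases, and the 3D results hold in both.
\begin{itemize}
\item \emph{Convective case.} Here $\mu=\theta_\partial$ and $\cP=C^\infty(\partial\Omega)$. We assume that there is a nonempty open set $\Gamma\subset\partial\Omega_\infty$ on which $\bg=\gamma n$, with $\gamma$ nowhere zero. For a spherical shell with radial gravity, $\Gamma$ is the whole outer sphere.
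\item \emph{Isothermal case.} The temperature and its equation are deleted, $\mu=f$, $\cP=C^\infty(\overline\Omega)^3$ and $\Gamma=\partial\Omega_\infty$.
\end{itemize}
A subset of $\cP$ is \emph{residual} if it contains a countable intersection of open dense sets. Residual sets are dense, by Baire's theorem.

\section{Preliminaries}

\paragraph{\bf Notation}~\\
For fields on $\R^3$ we write $H^k_*=H^k(\Omega)\oplus H^k(\Omega')$. Fields on $\Omega$ are extended by zero. We use the following operators:
\begin{itemize}
\item $\cE$, harmonic extension from $\partial\Omega$ to $\Omega$;
\item $\cD$ and $\cS$, the solution operators in $\Omega$ of $-\Delta z=F$ and of $-\Delta v+\nabla p=F$, $\nabla\cdot v=0$, with zero boundary values;
\item $\PP$, restriction to $\Omega$ followed by the Leray projection of $L^2(\Omega)^3$;
\item $\cB=\nabla\times(-\Delta_{\R^3})^{-1}$, the Biot--Savart operator.
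\end{itemize}
We identify $U=(u,B,\theta)$ with its \emph{state} $X=(u,b,\theta-\cE\theta_\partial)$, which lies in
\[
\cV=\{u\in H^1_0(\Omega)^3:\nabla\cdot u=0\}\times\cV_m\times H^1_0(\Omega).
\]
The last factor is absent in the isothermal case. Let $\cH$ be the $L^2$ closure of $\cV$, and $\Pi$ the orthogonal projection onto $\cH$. Let $A$ be the positive self-adjoint operator on $\cH$ associated with the form
\[
\n{(u,b,z)}^2=\int_\Omega\nu|\nabla u|^2+\lambda|\nabla\times b|^2+\kappa|\nabla z|^2 .
\]
The norm $\n\cdot$ is equivalent to the $H^1$ norm on $\cV$. System~\ref{sys MHD} becomes
\begin{equation}\label{abstract}
\pt X+AX=F(X,\mu),
\end{equation}
where $F$ is a polynomial of degree two. A \emph{solution} on an interval $I$ always means a strong solution, that is, a function $X\in C(I;\cV)$ satisfying the Duhamel form of \eqref{abstract}.

\medskip
\paragraph{\bf Inequalities}~\\
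By elliptic regularity, $\cD$ and $\cS$ map $H^k(\Omega)$ boundedly to $H^{k+2}(\Omega)$, and $\PP$ is bounded on $H^k(\Omega)$ \cite{Tem01}. By regularity for the transmission problem \cite[Chapter 4]{McL00}, $\cB$ maps $H^k_*$ boundedly to $H^{k+1}(\Omega)$, and to $H^{k+1}_*$ on fields with support in a fixed ball.

The curl is an isomorphism from $\cV_m$ onto the range of $\PP$, with inverse $\cB$. Also $\int_{\R^3}F\cdot c=\int_\Omega\cB F\cdot(\nabla\times c)$ for $c\in\cV_m$. Hence the magnetic part $A_m$ of $A$ satisfies
\begin{equation}\label{Am}
\lambda A_m^{-1}\Pi F=\cB\PP\cB F,\qquad \lambda A_m^{-1}\Pi(\nabla\times E)=\cB\PP E\quad\text{for }E\in H^1_0(\Omega)^3.
\end{equation}
In particular,
\begin{equation}\label{elliptic}
\n{A^{-1}\Pi F}_{H^{k+2}_*}\le C_k\n F_{H^k_*}\qquad(k\ge0).
\end{equation}

We also need a standard consequence of Carleman's inequalities. A proof is in the appendix.

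\begin{proposition}[Unique Continuation]\label{prop UC}
Let $I$ be an open interval, $D\subset\R^3$ a connected open set, and $a_1,\dots,a_r\ge0$ constants. Suppose that $\Phi\in H^2_{\rm loc}(I\times D;\R^r)$ satisfies, locally,
\[
\sum_i|(a_i\pt-\Delta)\Phi_i|\le C(|\Phi|+|\nabla\Phi|).
\]
If $\Phi=0$ on $I\times D_0$ for a nonempty open set $D_0\subset D$, then $\Phi=0$ on $I\times D$.
\end{proposition}

The next system lets us treat differences of solutions and linearized solutions together.

\begin{system}\label{sys triple}
A \emph{triple} is a function $\bX=(X^1,X^2,Z)$, continuous with values in $\cV^3$, such that $X^1$ and $X^2$ solve \eqref{abstract} with the same drive and
\[
\pt Z+AZ=D_XF\big(\tfrac12(X^1+X^2),\mu\big)Z .
\]
\end{system}

For a triple we write $U^i=(u^i,B^i,\theta^i)$, $(u,B,\theta)=\frac12(U^1+U^2)$ and $Z=(w,\beta,\tau)$. Thus, in $\Omega$,
\begin{subequations}\label{lin}
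\begin{align}
\pt w-\nu\Delta w+\nabla\pi&=-u\cdot\nabla w-w\cdot\nabla u-2\varpi\times w+B\cdot\nabla\beta+\beta\cdot\nabla B+\tau\bg,\label{lin w}\\
\pt\beta-\lambda\Delta\beta&=B\cdot\nabla w-w\cdot\nabla B+\beta\cdot\nabla u-u\cdot\nabla\beta,\label{lin b}\\
\pt\tau-\kappa\Delta\tau&=-u\cdot\nabla\tau-w\cdot\nabla\theta.
\end{align}
\end{subequations}
Since $F$ is quadratic, any constant multiple of $X^1-X^2$ is a possible choice of $Z$.

We now specify the measurements and the algorithms. Fix a ball $D$ with closure in $\Omega_\infty$, a sequence $x_1,x_2,\dots$ dense in $D$, and a unit vector $e_0$. If $S_tX$ exists on $[0,1]$ and has magnetic field $B$, put
\[
\cG(X)=\cG_N(X)=\big(e_0\cdot B(j2^{-N},x_i)\big)_{1\le i\le N,\ 1\le j\le 2^N}.
\]
We measure this vector in the Euclidean norm. For $M\ge1$ let
\[
K=\{X\in\cV:\ S_tX\text{ exists and }\n{S_tX}\le2M\text{ for }0\le t\le1\}.
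\]
Both algorithms start from a first guess $\tilde X_0\in\cV$ and depend on a parameter $\alpha>0$.

\begin{system}[Variational assimilation]\label{sys var}
Let $J_k(X)=\alpha\n{X-\tilde X_k}^2+|\cG(X)-d_k|^2$. Choose any $X^a_k\in K$ with $J_k(X^a_k)\le4\inf_KJ_k$, and set $\tilde X_{k+1}=S_1X_k^a$.
\end{system}

\begin{system}[Linear feedback]\label{sys feed}
With $G=D\cG(\tilde X_k)$, set
\[
X^a_k=\tilde X_k+(\alpha+G^*G)^{-1}G^*\big(d_k-\cG(\tilde X_k)\big),\qquad\tilde X_{k+1}=S_1X^a_k .
\]
\end{system}

\begin{remark}
By Proposition~\ref{prop bounds} below, $K$ is closed and $\cG$ is continuous on it. So the choice in System~\ref{sys var} is possible whenever $K\neq\emptyset$: if the infimum is zero, it is attained at $\tilde X_k$.
\end{remark}

\section{Statements of the Results}

\subsection{Results on Uniqueness}

\begin{theorem}\label{thm unique}
There is a residual set $\cR\subset\cP$ with the following property. Let $\mu\in\cR$, let $U^1,U^2$ be solutions of System~\ref{sys MHD} on an open interval $I$, and let $\cO\subset I\times\Gamma$ be nonempty and open.
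\begin{enumerate}
\item[(a)] If $B^1\cdot n=0$ on $\cO$, then $B^1\equiv0$ on $I\times\R^3$.
\item[(b)] If $B^1\cdot n=B^2\cdot n$ on $\cO$, then either $U^1\equiv U^2$ or $B^1\equiv B^2\equiv0$.
\item[(c)] If $(X^1,X^2,Z)$ is a triple, $\beta\cdot n=0$ on $\cO$, and $(B^1+B^2)\cdot n$ is not identically zero on $\cO$, then $Z\equiv0$.
\end{enumerate}
\end{theorem}

The set $\cR$ does not depend on the solutions, which need not be global or lie on an attractor. Part (a) says that, generically, no solution confines a nonzero magnetic field to the conductor. If $B_0\ne0$, the second alternative in (b) cannot occur.

\begin{corollary}\label{cor ext}
Let $\mu\in\cR$, and let $U^1,U^2$ be solutions on $I$ with $B^1\not\equiv0$. If $e_0\cdot B^1=e_0\cdot B^2$ on a nonempty open subset of $I\times\Omega_\infty$, then $U^1\equiv U^2$.
\end{corollary}

\begin{remark}\label{rem sharp}
Neither restriction can be dropped. When $B_0=0$, every nonmagnetic flow is a solution with $B\equiv0$. To see that some drives must be excluded, let $\Omega$ be a ball centered at the origin, $\bg=x$, $\varpi=B_0=f=0$, $h=0$, and $\theta_\partial$ constant. Reflection in a meridian plane sends an axisymmetric solution to another solution, in which the azimuthal components of $u$ and $B$ are reversed. The exterior field is an axisymmetric potential field, so it has no azimuthal component and is unchanged.
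\end{remark}

\subsection{Results for Finitely Many Sensors}
We call a solution on $[0,\infty)$ \emph{$M$-admissible} if $\n{X(t)}\le M$ and $\n{B(t)}_{L^2(\Omega)}\ge1/M$ for all $t\geq0$. The first condition is a regularity hypothesis. The second says that the field does not die out.

\begin{theorem}\label{thm DA}
Let $M\ge1$ and $0<q<1$. There is an open dense subset of $\cP$, containing $\cR$, such that for each drive in it there are $N\in\mathbb N$ and $\alpha,C,\delta>0$ with the following properties. Let $X$ be any $M$-admissible solution, and let $d_k=\cG_N(X(k))+\delta_k$.
\begin{enumerate}
\item[(a)] For every first guess and all errors $\delta_k$, System~\ref{sys var} satisfies
\begin{equation}\label{conv}
\n{\tilde X_k-X(k)}\le q^k\n{\tilde X_0-X(0)}+C\sum_{j<k}q^{k-1-j}|\delta_j|\qquad(k\ge0).
\end{equation}
\item[(b)] If $\n{\tilde X_0-X(0)}\le\delta$ and $\sup_k|\delta_k|\le\delta$, then System~\ref{sys feed} is well defined and satisfies \eqref{conv}.
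\item[(c)] If $X'$ is a solution on $[0,\infty)$ with $\n{X'(t)}\le M$, and $e_0\cdot(B-B')(t,x_i)\to0$ as $t\to\infty$ for $i=1,\dots,N$, then $\n{X(t)-X'(t)}\to0$.
\end{enumerate}
\end{theorem}

So exact data give exponential convergence in $H^1$ of the velocity, the whole magnetic field and the temperature. Because the set of drives is open, in a spherical shell it contains a dense set of boundary temperatures that are finite sums of spherical harmonics.

\subsection{Results for the Periodic 2D Equations}
On $\mathbb T^2=(\R/2\pi\mathbb Z)^2$ consider the system studied in \cite{BHLP},
\begin{equation}\label{2D}
\pt u-\nu\Delta u+u\cdot\nabla u+\nabla p=B\cdot\nabla B+f,\qquad
\pt B-\lambda\Delta B+u\cdot\nabla B=B\cdot\nabla u+g .
\end{equation}
All fields are divergence free with mean zero, and $f,g$ are smooth and steady. We fix $g$ and let $\cP$ be the space of all such $f$. Here $D\subset\mathbb T^2$ is any disc, and $\cG_N$ records the vectors $B(j2^{-N},x_i)$.

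\begin{theorem}\label{thm 2D}
There is a residual set $\cR\subset\cP$ such that, for $f\in\cR$, two solutions of \eqref{2D} coincide whenever their magnetic fields agree, and are not identically zero, on some open set in space-time. If $g\not\equiv0$ on $D$, then Theorem~\ref{thm DA} holds for \eqref{2D}, with no lower bound on the magnetic field required.
\end{theorem}

System \eqref{2D} has an absorbing ball in $H^1$ \cite{ST83}. Hence, for $f\in\cR$ and $g\not\equiv0$ on $D$, finitely many magnetic nodes in $D$ are determining for all solutions, at every Grashof number.

\section{Proofs of the Results}

We first record the bounds on solutions that we need. They apply to \eqref{abstract}, to System~\ref{sys triple}, and to System~\ref{sys triple} coupled with its own linearization, since these all have the same form. We write $\n\cdot$ also for the norm on products of $\cV$.

\begin{proposition}[Bounds on Solutions]\label{prop bounds}
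Let $X$ be a solution on $[0,T]$ with $\sup_t\n{X(t)}+\n\mu_{C^1}\le M$.
\begin{enumerate}
\item[(a)] The solution map $(X(0),\mu)\mapsto X\in C([0,T];\cV)$ is defined and twice continuously differentiable on a ball about $(X(0),\mu)$ in $\cV\times C^1$. The radius, and bounds for the map and its first two derivatives, depend only on $M$ and $T$. The equation linearized about any continuous function bounded by $M$, with a source $s$, has a solution satisfying
\begin{equation}\label{linest}
\sup_t\n{Z(t)}\le C(M,T)\big(\n{Z(0)}+\sup_t\n{s(t)}_{\cH}\big).
\end{equation}
\item[(b)] The solution is real analytic in $t\in(0,T]$. For $t_0>0$ and all $k,l$, its norm in $C^l([t_0,T];H^k_*)$ is bounded in terms of $M,T,t_0,k,l$ and finitely many derivatives of $\mu$.
\item[(c)] A sequence of solutions on $(0,T]$ that is uniformly bounded in $\cV$, and whose drives converge in $\cP$, has a subsequence converging to a solution with the limiting drive, in $C^l([t_0,T];H^k_*)$ for all $t_0>0$, $k$, $l$.
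\end{enumerate}
\end{proposition}
\begin{proof}
This is proved in the appendix.
\end{proof}

\subsection{The Response to an Oscillatory Drive}

In the isothermal case, choose a smooth field $\bg$ with $\bg=n$ on $\Gamma$, and put $\gamma=1$. For $\psi\in C^\infty(\partial\Omega)$, let $\mu+\psi$ then stand for the force $f+(\cE\psi)\bg$. With this convention, the formulas below cover the isothermal case on setting $1/\kappa=0$ and $\tau=0$. In both cases the drive changes by at most $C\n\psi_{C^2}$ in $C^1$.

A \emph{patch} is a nonempty open set $\Sigma\Subset\Gamma$ such that, on a neighborhood of $\overline\Sigma$ in $\Gamma$, there are smooth real functions $\phi_1,\phi_2$ whose tangential gradients are linearly independent unit vectors. Every point has such a neighborhood: take the geodesic distances from two suitable nearby points. For each patch fix $\phi_1,\phi_2$, and a real smooth function $\chi$ with compact support in that neighborhood and
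\[
\chi=8\nu/\gamma\quad\text{on }\Sigma.
\]

Let $\phi$ be $\phi_1$ or $\phi_2$, and let $e$ be its tangential gradient. We write $v_n,v_e,v_\perp$ for the components of a vector along $n$, $e$ and $n\times e$. Then
\begin{equation}\label{cross}
(v\times c)_\perp=v_nc_e-v_ec_n .
\end{equation}
Near the wall we use coordinates $x=x'+yn(x')$ with $x'\in\partial\Omega$. We put $Y=y/\eps$ and $L=1-\partial_Y^2$. A prime on a function of $Y$ denotes $\partial_Y$.

A \emph{profile} is a function of $(t,x',Y)$ that, on each of the half-lines $Y>0$ and $Y<0$, is $e^{-|Y|}$ times a polynomial in $Y$, with coefficients that are smooth in $(t,x')$ and vanish for $x'\notin\operatorname{supp}\chi$. For fields on $\Omega$ only $Y>0$ is used. A family $z_\eps$ is a \emph{layer of order $m$} if there are profiles $z_j$ with
\[
z_\eps\sim e^{i\phi(x')/\eps}\sum_{j\ge m}\eps^jz_j(t,x',y/\eps).
\]
This means that for all $k,l,J$, every sufficiently long partial sum, cut off to a fixed collar of $\partial\Omega$, differs from $z_\eps$ by $O(\eps^J)$ in $C^l_tH^k_*$. We call $z_m$ the leading profile, even if it vanishes.

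\begin{lemma}\label{lem layer}
\begin{enumerate}
\item[(a)] The operator $\pt$ preserves the order of a layer. The operator $\nabla$ lowers it by one and acts on the leading profile as $\nabla_0=ie+n\partial_Y$. Multiplication by a smooth function $y^ra(t,x')+O(y^{r+1})$ raises the order by $r$ and multiplies the leading profile by $Y^ra$.
\item[(b)] $\cE(\chi e^{i\phi/\eps})$ is a layer of order $0$ with leading profile $\chi e^{-Y}$. The operators $\PP$, $\cB$, $\cD$, $\cS$ raise the order by $0$, $1$, $2$, $2$, respectively. (For $\cB$, either the input or the output is restricted to $\Omega$.) On leading profiles,
\begin{align}
z&=\cD F:&&Lz=F,\quad z(0)=0;\label{mD}\\
v&=\cS F:&&L^2v_n=F_n+iF_e',\quad v_n(0)=v_n'(0)=0,\quad v_e=iv_n';\label{mS}\\
c&=\cB\PP E:&&c_n(Y)=\frac i2\int_0^\infty e^{-|Y-s|}E_\perp(s)\,ds.\label{mB}
\end{align}
\item[(c)] In all these operations, each output profile at $(t,x')$ depends continuously on finitely many derivatives at $(t,x')$ of the input profiles and of the multipliers. The remainder estimates are uniform for bounded families of inputs and multipliers.
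\end{enumerate}
\end{lemma}

\begin{proof}
Taylor expansion in $y=\eps Y$ gives
\[
e^{-i\phi/\eps}\,\eps\nabla\,e^{i\phi/\eps}\sim\nabla_0+\eps\nabla_1+\eps^2\nabla_2+\cdots,
\]
where the $\nabla_j$ are differential operators with coefficients polynomial in $Y$. They map profiles to profiles. This and Taylor expansion of the multiplier prove (a). Note that $-\nabla_0\cdot\nabla_0=L$.

Each operator in (b) is given by an elliptic problem. For $\cE$ and $\cD$ it is the Dirichlet problem, and for $\cS$ the Stokes problem. For $\PP E=E-\nabla p$ it is the Neumann problem for $p$. For $\cB F=\nabla\times a$ it is $-\Delta a=F$ on both sides of the wall, with $a$ and $\partial_ya$ continuous. Substitute a formal series. At each order one obtains the same problem with $\nabla_0$ in place of $\nabla$, with interior, divergence and boundary data determined by the input and the earlier terms.

Since $L(Qe^{-Y})=(2Q'-Q'')e^{-Y}$, the operator $L$ maps the profiles on $Y>0$ onto themselves. Its kernel is spanned by $e^{-Y}$, and that of $L^2$ by $e^{-Y}$ and $Ye^{-Y}$. Hence the Dirichlet, Neumann and transmission problems for $L$ are uniquely solvable among profiles. So is the Stokes problem
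\[
Lv_e+ip=F_e,\quad Lv_n+p'=F_n,\quad Lv_\perp=F_\perp,\quad iv_e+v_n'=d,\quad v(0)=0,
\]
because eliminating $v_e$ and $p$ prescribes $L^2v_n$, $v_n(0)$ and $v_n'(0)$. For $d=0$ this elimination gives \eqref{mS}.

The formal series can therefore be constructed term by term, and it has the locality stated in (c). A long partial sum solves the true problem up to errors $O(\eps^J)$ in any prescribed Sobolev norm. The errors caused by the cutoff are exponentially small. By the elliptic estimates, the partial sum differs from the true solution by $O(\eps^J)$.

Finally, $\nabla_0p$ has no $\perp$ component, so $\PP$ does not change the leading profile of $E_\perp$. The leading profile of the potential $a$ is the convolution of that of $\PP E$ with $\frac12e^{-|Y|}$, and $(\nabla_0\times a)_n=ia_\perp$. This gives \eqref{mB}.
\end{proof}

Let $\bX$ be a triple that is smooth on a compact time interval. Differentiate System~\ref{sys triple} with respect to the drive in the direction $\chi e^{i\phi/\eps}$, and extend by complex linearity. The variations $R^1,R^2,\dot R$ of $U^1,U^2,Z$ solve a linear system, which we call the \emph{response system}. (The dot is a label, not a time derivative.) Apply $A^{-1}$ and use \eqref{Am}. Each of the three variations then satisfies equations of the form
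\begin{equation}\label{resp}
\begin{aligned}
\vartheta&=\vartheta_0-\kappa^{-1}\cD\big(\pt\vartheta+u\cdot\nabla\vartheta+v\cdot\nabla\theta+s_1\big),\\
v&=\nu^{-1}\cS\big(\vartheta\bg-\pt v-u\cdot\nabla v-v\cdot\nabla u-2\varpi\times v+B\cdot\nabla c+c\cdot\nabla B+s_2\big),\\
c&=\lambda^{-1}\cB\PP\big(v\times B+u\times c-\cB\pt c+s_3\big).
\end{aligned}
\end{equation}
For $R^i=(v^i,c^i,\vartheta^i)$ the background $(u,B,\theta)$ is $U^i$, $\vartheta_0=\cE(\chi e^{i\phi/\eps})$, and $s_1,s_2,s_3$ vanish. For $\dot R=(\dot v,\dot c,\dot\vartheta)$ the background is the midpoint, $\vartheta_0=0$, and
\begin{equation}\label{sources}
\begin{gathered}
s_1=w\cdot\nabla\bar\vartheta+\bar v\cdot\nabla\tau,\qquad s_3=\bar v\times\beta+w\times\bar c,\\
s_2=-w\cdot\nabla\bar v-\bar v\cdot\nabla w+\beta\cdot\nabla\bar c+\bar c\cdot\nabla\beta,
\end{gathered}
\end{equation}
where $(\bar v,\bar c,\bar\vartheta)=\frac12(R^1+R^2)$.

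Write the whole system as $\bR=\bR_0+\bK\bR$, where $\bR_0$ contains the terms $\vartheta_0$. By Lemma~\ref{lem layer}, $\bK$ raises the order by at least one. So $\sum_j\bK^j\bR_0$ defines a formal layer expansion, which is the unique formal solution. Its partial sum $\bR^{(J)}=\sum_{j\le J}\bK^j\bR_0$ satisfies all the constraints and boundary conditions exactly. It satisfies the evolution form of the response system up to the projection of a first order differential expression in $\bK^J\bR_0$. That error is $O(\eps^{J-1})$ in $\cH$.

Define functions $\sigma_j$ and $\dot\sigma_j$ of $(t,x')$ by taking traces of the formal solution:
\begin{equation}\label{sigma}
c^1\cdot n\big|_{\Gamma}\sim e^{i\phi/\eps}\sum_{j\ge0}\eps^j\sigma_j,\qquad
\dot c\cdot n\big|_{\Gamma}\sim e^{i\phi/\eps}\sum_{j\ge0}\eps^j\dot\sigma_j .
\end{equation}
By Lemma~\ref{lem layer}(c), their values at $(t,x')$ are continuous functions of finitely many derivatives of the triple at that point.

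\subsection{The Response Determines the Solution}

\begin{lemma}\label{lem symbol}
Let $\bX$ be a triple on an open interval $I$, let $\Sigma$ be a patch, and put $\cO=I\times\Sigma$.
\begin{enumerate}
\item[(a)] Suppose that on $\cO$ we have $B^1\cdot n=0$, and $\sigma_3=\sigma_4=0$ for both phases. Then $B^1\equiv0$.
\item[(b)] Suppose that on $\cO$ we have $\beta\cdot n=0$, $B\cdot n\neq0$ everywhere, and $\dot\sigma_3=\dots=\dot\sigma_7=0$ for both phases. Then $Z\equiv0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By locality we may compute with formal series over $\cO$. All integrals are over $0<Y<\infty$. Say that $(v,c,\vartheta)$ has \emph{weight} $r$ if $\vartheta$, $v$, $c$ have orders $r$, $r+2$, $r+3$. On the right side of \eqref{resp}, the terms $\vartheta\bg$ and $v\times B$ preserve the weight. Every other term containing the unknowns raises it. Hence only these two terms, $\vartheta_0$ and the sources affect the leading profiles.

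\smallskip\noindent\emph{Step 1: the primary response.}
The responses $R^i$ have weight $0$. Let $\Theta,V,P$ be the leading profiles of $\bar\vartheta,\bar v_n,\bar c_n$. We have $\gamma\Theta=8\nu e^{-Y}$ and $\nu L^2V=\gamma\Theta$. Therefore
\[
V=Y^2e^{-Y},\qquad L^2V=8e^{-Y}.
\]
By \eqref{cross} and \eqref{mB},
\[
\lambda P(Y)=\frac12\int e^{-|Y-s|}\big(B_nV'(s)+iB_eV(s)\big)\,ds,
\]
where $B_n,B_e$ are wall values of the midpoint field. Equivalently, $\lambda LP=B_nV'+iB_eV$ for $Y>0$, and $P'(0)=P(0)$. Substitution verifies that
\begin{equation}\label{ReP}
\lambda\operatorname{Re}P=B_n\Big(-\frac{Y^3}6+\frac{Y^2}4+\frac Y4+\frac18\Big)e^{-Y}\qquad(Y>0).
\end{equation}

\smallskip\noindent\emph{Step 2: proof of (a).}
We will repeatedly use the following fact. If a divergence free field in $\Omega$ equals $y^ra(t,x')+O(y^{r+1})$ over $\cO$ with $r\ge1$, then $a$ is tangential. Indeed, its divergence is $ry^{r-1}a\cdot n+O(y^r)$.

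Suppose $B^1=y^rB_*+O(y^{r+1})$ with $r\in\{0,1\}$. Then $B_*$ is tangential, by hypothesis if $r=0$. The layer $v^1\times B^1$ has order $r+2$, so $c^1$ has order $r+3$ and
\[
2\lambda\sigma_{r+3}=i(B_*\cdot e)\int Y^rVe^{-Y}.
\]
The two choices of $e$ span the tangent plane, so $B_*=0$. Taking $r=0$ and then $r=1$ gives $B^1=O(y^2)$.

Add to $\Omega$ a small ball centered on $\Sigma$, and extend $B^1|_\Omega$ by zero. The extension is in $H^2_{\rm loc}$ and satisfies $|(\pt-\lambda\Delta)B^1|\le C(|B^1|+|\nabla B^1|)$. By Proposition~\ref{prop UC}, $B^1=0$ in $I\times\Omega$. Then $b^1=\cB(\nabla\times b^1)=0$. Hence $B_0=0$ and $B^1\equiv0$.

\smallskip\noindent\emph{Step 3: the leading profile of $\dot R$.}
For (b) we go through stages $r=0,1,2,3,4$. At stage $r$ we assume that, over $\cO$,
\[
\beta=y^r\beta_*+O(y^{r+1}),\qquad w=y^{r-1}w_*+O(y^r),\qquad\tau=y\tau_*+O(y^2).
\]
For $r\le1$ we take $w_*=0$, as we may since $w=O(y)$. The assumption holds at stage $0$, and showing $\beta_*=w_*=0$ advances it by one stage. Both $\beta_*$ and $w_*$ are tangential. Put $W=(w_*\cdot e)Y^{r-1}$.

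We read off the sources \eqref{sources} from Lemma~\ref{lem layer}(a).
\begin{itemize}
\item The term $w\cdot\nabla\bar\vartheta$ has order $r-2$ and leading profile $iW\Theta$. The term $\bar v\cdot\nabla\tau$ has order $2$ and leading profile $\tau_*V$, so it matters only when $r=4$.
\item The source $s_2$ has order $r$, while its two magnetic terms have order $r+2$. Its leading profile $F$ has $F_n=-iWV$ and $F_e=WV'-W'V$. Thus $F_n+iF_e'=-i(WLV+W''V)$.
\item The source $s_3$ has order $r+2$. The $\perp$ component of its leading profile is $(\beta_*\cdot e)Y^rV-WP$.
\end{itemize}
So $\dot R$ has weight $r$. With $\delta_{r4}$ the Kronecker symbol, the leading profiles $\dot\Theta,\dot V$ of $\dot\vartheta,\dot v_n$ satisfy
\begin{equation}\label{dotODE}
L\dot\Theta=-\kappa^{-1}\big(iW\Theta+\delta_{r4}\tau_*V\big),\qquad
\nu L^2\dot V=\gamma\dot\Theta-i(WLV+W''V),
\end{equation}
and $\dot\Theta(0)=\dot V(0)=\dot V'(0)=0$. Since $\int e^{-Y}\dot V'=\int e^{-Y}\dot V$, formula \eqref{mB} gives
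\begin{equation}\label{dotsigma}
2\lambda\dot\sigma_{r+3}=\int e^{-Y}\Big[(B_n+iB_e)\dot V+i(\beta_*\cdot e)Y^rV-iWP\Big].
\end{equation}

Let $L_0^{-1}$ be the solution operator of \eqref{mD}. It preserves positivity, by the maximum principle. Integration by parts gives
\[
\int e^{-Y}\dot V=\frac18\int VL^2\dot V,\qquad
\int V(WLV+W''V)=\int W(V^2+V'^2)+\frac12W''V^2 .
\]
Inserting \eqref{dotODE}, we find
\begin{equation}\label{intV}
\begin{split}
\int e^{-Y}\dot V={}&-\frac i\kappa\int VL_0^{-1}(We^{-Y})-\frac i{8\nu}\int\Big[W(V^2+V'^2)+\frac12W''V^2\Big]\\
&-\delta_{r4}\frac{\gamma\tau_*}{8\nu\kappa}\int VL_0^{-1}V .
\end{split}
\end{equation}

\smallskip\noindent\emph{Step 4: stages $r=0,1$.}
Here $W=0$ and $\dot V=0$. So \eqref{dotsigma} gives $\beta_*\cdot e=0$ for both phases, and $\beta_*=0$.

\smallskip\noindent\emph{Step 5: stages $r=2,3$.}
For any $r\geq 2$, the coefficient of $y^{r-2}$ in \eqref{lin b} gives $-\lambda r(r-1)\beta_*=(r-1)B_nw_*$. That is,
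\begin{equation}\label{hart}
\beta_*=-\frac{B_n}{\lambda r}\,w_* .
\end{equation}
For $r=2,3$ the right side of \eqref{intV} is purely imaginary. Take the imaginary part of \eqref{dotsigma} and use \eqref{ReP}, \eqref{intV} and \eqref{hart}. The result is
\[
2\lambda\operatorname{Im}\dot\sigma_{r+3}=-B_n(w_*\cdot e)\Lambda_r,
\]
where
\begin{equation}\label{Lambda}
\begin{split}
\Lambda_r={}&\frac1\kappa\int VL_0^{-1}(Y^{r-1}e^{-Y})
+\frac1{8\nu}\int\Big[Y^{r-1}(V^2+V'^2)+\frac12(Y^{r-1})''V^2\Big]\\
&+\frac1\lambda\int Y^{r-1}\Big[\Big(\frac1r-\frac16\Big)Y^3+\frac{Y^2}4+\frac Y4+\frac18\Big]e^{-2Y}.
\end{split}
\end{equation}
All three integrands are positive, so $\Lambda_r>0$ for all values of the diffusivities. Since $B_n\ne0$, we get $w_*=0$, and then $\beta_*=0$. After these two stages,
\begin{equation}\label{cauchy}
w=O(y^3),\qquad\beta=O(y^4).
\end{equation}

\smallskip\noindent\emph{Step 6: stage $r=4$ (convective case only).}
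Take the curl of \eqref{lin w} and evaluate at $y=0$. We have $\nabla\times(\tau\bg)=\tau_*\,n\times\bg=0$ there, because $\bg$ is normal. By \eqref{cauchy}, the only remaining term is $\nu\Delta(\nabla\times w)=6\nu\,n\times w_*$. So $w_*=0$, and $\beta_*=0$ by \eqref{hart}. Now \eqref{dotsigma} and \eqref{intV} reduce to
\[
2\lambda\dot\sigma_7=-(B_n+iB_e)\frac{\gamma\tau_*}{8\nu\kappa}\int VL_0^{-1}V .
\]
The integral is positive. Hence $\tau_*=0$, that is, $\tau=O(y^2)$.

\smallskip\noindent\emph{Step 7: unique continuation.}
Put $\omega=\nabla\times w$, $\zeta=\nabla\times\beta$ and $\Phi=(w,\beta,\omega,\zeta,\tau)$ in $\Omega$. We have $\Delta w=-\nabla\times\omega$ and $\Delta\beta=-\nabla\times\zeta$. In the curls of \eqref{lin w} and \eqref{lin b}, second derivatives of $w$ and $\beta$ enter the right sides only through $u\cdot\nabla\omega$, $B\cdot\nabla\zeta$, $B\cdot\nabla\omega$ and $u\cdot\nabla\zeta$. Therefore
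\[
|\Delta w|+|\Delta\beta|+|(\pt-\nu\Delta)\omega|+|(\pt-\lambda\Delta)\zeta|+|(\kappa^{-1}\pt-\Delta)\tau|\le C(|\Phi|+|\nabla\Phi|),
\]
locally in time and up to the wall. We have shown that $\Phi=O(y^2)$ over $\cO$. Extend $\Phi$ by zero as in Step 2. Proposition~\ref{prop UC} gives $\Phi=0$ in $I\times\Omega$. Finally $\beta=\cB\zeta=0$ in $\R^3$.
\end{proof}

\subsection{Proofs of the Results on Uniqueness}

In the next lemma the solutions may depend on the perturbation in an arbitrary way, and they converge at no known rate. For this reason a single frequency would reveal only the first term of \eqref{sigma}. We use eight frequencies at once in order to separate the terms.

\begin{lemma}\label{lem probe}
Let $\mu\in\cP$, let $\Sigma$ be a patch, let $m\ge12$, and put
\[
\psi_\eps=\eps^m\chi\sum_{l=1}^2\sum_{k=1}^8\cos(k\phi_l/\eps).
\]
Suppose that, for a sequence $\eps\to0$, there are triples $\bX_\eps$ on $(0,4T]$ with drives $\mu+\psi_\eps$, uniformly bounded in $\cV^3$, for which $\beta\cdot n=0$ on $(0,4T]\times\Sigma$. Then a subsequence converges in $C([2T,4T];\cV^3)$ to a triple with drive $\mu$ for which, for both phases,
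\[
\dot\sigma_0=\dots=\dot\sigma_7=0\quad\text{on }(3T,4T)\times\Sigma .
\]
The same statement holds with $B^1\cdot n$ and $\sigma_j$ in place of $\beta\cdot n$ and $\dot\sigma_j$.
\end{lemma}

\begin{proof}
Let $\bar\bX_\eps$ be the triple with drive $\mu$ and $\bar\bX_\eps(T)=\bX_\eps(T)$. The two drives differ by $O(\eps^{m-2})$ in $C^1$. By Proposition~\ref{prop bounds}(a), for small $\eps$ the triple $\bar\bX_\eps$ exists on $[T,4T]$ and is uniformly bounded. Since $2m-4\ge m+8$, Taylor's formula gives
\begin{equation}\label{taylor}
\bX_\eps=\bar\bX_\eps+\eps^m\operatorname{Re}\sum_{k,l}\bR_{k,l}+O(\eps^{m+8})\quad\text{in }C([T,4T];\cV^3).
\end{equation}
Here $\bR_{k,l}$ solves the response system about $\bar\bX_\eps$ in the direction $\chi e^{ik\phi_l/\eps}$. It is written in state variables (that is, with $\bR_0$ subtracted), vanishes at time $T$, and is $O(\eps^{-2})$.

The drive of $\bar\bX_\eps$ is fixed. So by Proposition~\ref{prop bounds}(b), all derivatives of $\bar\bX_\eps$ are bounded on $[2T,4T]$, uniformly in $\eps$. On this interval let $\bR^{(9)}_{k,l}$ be the approximate response constructed above, in state variables, with phase $\phi_l$ and small parameter $\eps/k$. By \eqref{linest},
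\begin{equation}\label{split}
\bR_{k,l}=\bR^{(9)}_{k,l}+\mathbf H_{k,l}+O(\eps^8)\quad\text{in }C([2T,4T];\cV^3),
\end{equation}
where $\mathbf H_{k,l}$ solves the homogeneous linearized system with data of size $O(\eps^{-2})$ at time $2T$. Apply Proposition~\ref{prop bounds}(b) to $\bar\bX_\eps$ coupled with the real or imaginary part of $\eps^2\mathbf H_{k,l}$. It shows that every derivative of $\mathbf H_{k,l}$ is $O(\eps^{-2})$ on $[3T,4T]$.

Fix $k$, $l$ and $\eta\in C_c^\infty((3T,4T)\times\Sigma)$. Multiply the identity $\beta\cdot n=0$ for $\bX_\eps$ by $\eps^{-m}\eta e^{-ik\phi_l/\eps}$, integrate, and insert \eqref{taylor} and \eqref{split}.
\begin{itemize}
\item The remainders contribute $O(\eps^8)$, by the trace theorem.
\item The terms $\bar\bX_\eps$ and $\mathbf H_{k',l'}$ contribute $O(\eps^J)$ for every $J$, by repeated integration by parts in $x'$.
\item By \eqref{sigma}, the layers contribute $O(\eps^8)$ plus integrals with uniformly smooth amplitudes and phases $(\pm k'\phi_{l'}-k\phi_l)/\eps$. Such a phase has no critical point unless the sign is $+$ and $(k',l')=(k,l)$. So all but one of these integrals are also $O(\eps^J)$ for every $J$.
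\end{itemize}
What is left is
\[
\sum_{j=0}^7k^{-j}\eps^jI_j(\eps)=O(\eps^8),\qquad I_j(\eps)=\iint\eta\,\dot\sigma_j[\bar\bX_\eps,\phi_l].
\]
This holds for $k=1,\dots,8$, and $I_j(\eps)$ does not depend on $k$. The Vandermonde matrix $(k^{-j})$ is invertible, so $I_j(\eps)=O(\eps^{8-j})\to0$ for $j\le7$.

By Proposition~\ref{prop bounds}(c), a subsequence of $\bar\bX_\eps$ converges smoothly on $[2T,4T]$ to a triple with drive $\mu$. By \eqref{taylor}, $\bX_\eps$ has the same limit in $C([2T,4T];\cV^3)$. The functions $\dot\sigma_j$ converge, and $\eta$ is arbitrary, so the limit has $\dot\sigma_j=0$ for $j\le7$. The proof for $B^1\cdot n$ is identical.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm unique}]
Choose a countable base of the topology of $\Gamma$ consisting of patches. For such a patch $\Sigma$ and $j\in\mathbb N$, consider triples on $(0,1/j]$ with $\sup_t\n{\bX(t)}\le j$ that satisfy one of the following conditions for all $t\in(0,1/j]$:
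\begin{enumerate}
\item[(I)] $B^1\cdot n=0$ on $\Sigma$, and $\n{B^1(t)}_{L^2(\Omega)}\ge1/j$;
\item[(II)] $\beta\cdot n=0$ and $|B\cdot n|\ge1/j$ on $\Sigma$, and $\n{Z(t)}\ge1/j$.
\end{enumerate}
Let $E^{\rm I}_{\Sigma,j}$ and $E^{\rm II}_{\Sigma,j}$ be the sets of drives for which such a triple exists. Both conditions are preserved under convergence in $\cV^3$. So these sets are closed, by Proposition~\ref{prop bounds}(c).

Suppose that $\mu$ is an interior point of one of them. A neighborhood of $\mu$ in $\cP$ contains a ball of some $C^k$ norm. So if $m\geq12$ is fixed large enough, $\mu+\psi_\eps$ lies in the same set for all small $\eps$. Apply Lemma~\ref{lem probe} with $4T=1/j$. On $(3T,4T)$ the limit triple satisfies (I) or (II), together with the hypotheses of the corresponding part of Lemma~\ref{lem symbol}. That lemma gives $B^1\equiv0$ in case (I) and $Z\equiv0$ in case (II), a contradiction. Thus all these sets are closed and nowhere dense. Let $\cR$ be the complement of their union.

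Let $\mu\in\cR$, and suppose that (c) fails. Since $Z$ is analytic in time and not identically zero, its zeros in $I$ are isolated. So there is a point $(t_0,x_0)\in\cO$ with $B\cdot n\ne0$ there and $Z(t_0)\ne0$. Translate $t_0$ to $0$. By continuity, (II) holds for a small patch $\Sigma\ni x_0$ and a large $j$. This contradicts $\mu\in\cR$. In the same way, if (a) fails, then a translate of the triple $(X^1,X^1,0)$ satisfies (I).

For (b), suppose first that the common normal trace vanishes on $\cO$. Then $B^1\equiv B^2\equiv0$ by (a). Otherwise (c) applies with $Z=X^1-X^2$.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor ext}]
By Theorem~\ref{thm unique}(b), it is enough to show that
\begin{equation}\label{harm}
\beta\in\cV_m,\quad e_0\cdot\beta=0\text{ on a ball in }\Omega_\infty\quad\Longrightarrow\quad\beta=0\text{ on }\Gamma .
\end{equation}
The field $\beta$ is harmonic in the connected set $\Omega_\infty$, so $e_0\cdot\beta=0$ throughout $\Omega_\infty$. Since $\beta$ is curl free there, $e_0\cdot\nabla\beta=\nabla(e_0\cdot\beta)=0$. Thus $\beta$ is constant on each line parallel to $e_0$ that misses $\overline\Omega$. Being square integrable, it vanishes on the union of these lines, which is open. Hence $\beta=0$ in $\Omega_\infty$, and its trace on $\Gamma$ vanishes.
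\end{proof}

\subsection{Proofs of the Results for Finitely Many Sensors}

\begin{proof}[\bf Proof of Theorem~\ref{thm DA}]
Consider the inequality
\begin{equation}\label{detect}
\n{S_1X^1-S_1X^2}\le\frac q6\n{X^1-X^2}+N|\cG_N(X^1)-\cG_N(X^2)|,
\end{equation}
required for all $X^1,X^2\in K$ such that the magnetic field of $S_1X^2$ has $L^2(\Omega)$ norm at least $1/M$. Let $\cP_N$ be the interior of the set of drives for which it holds. We claim that the open set $\bigcup_N\cP_N$ contains $\cR$.

If not, there are $\mu\in\cR$, drives $\mu_N\to\mu$, and states $X^1_N,X^2_N$ violating \eqref{detect} for the drive $\mu_N$. Put
\[
s_N=\n{S_1X^1_N-S_1X^2_N}\in(0,4M],\qquad Z_N(t)=(S_tX^1_N-S_tX^2_N)/s_N .
\]
Then $\n{Z_N(1)}=1$ and $\n{Z_N(0)}<6/q$. Each measured value of the magnetic part of $Z_N$ is less than $1/N$ in modulus. By \eqref{linest}, the triples $(S_tX_N^1,S_tX_N^2,Z_N)$ are uniformly bounded. By Proposition~\ref{prop bounds}(c), a subsequence converges to a triple on $(0,1]$ with drive $\mu$. For this triple $\n{Z(1)}=1$, $B^2\not\equiv0$, and $U^1-U^2=sZ$ for some $s\ge0$.

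In the limit, $e_0\cdot\beta$ vanishes at all points $x_i$ and all dyadic times, and therefore on $(0,1)\times D$. By \eqref{harm}, $\beta=0$ on $\cO=(0,1)\times\Gamma$. So $(B^1+B^2)\cdot n=2B^2\cdot n$ on $\cO$, and this is not identically zero by Theorem~\ref{thm unique}(a). Theorem~\ref{thm unique}(c) now gives $Z\equiv0$, which contradicts $\n{Z(1)}=1$. The claim follows.

Fix $\mu\in\cP_N$, and put $\sqrt\alpha=q/(4N)$ and $E_k=\n{\tilde X_k-X(k)}$. The remaining argument is of a type familiar from moving horizon estimation \cite{ABB08}.

(a) Since $X(k)\in K$, we have $J_k(X^a_k)^{1/2}\le2J_k(X(k))^{1/2}\le2(\sqrt\alpha E_k+|\delta_k|)$. By the triangle inequality,
\begin{equation}\label{analysis}
\n{X^a_k-X(k)}\le3E_k+C|\delta_k|,\qquad|\cG(X^a_k)-\cG(X(k))|\le2\sqrt\alpha E_k+C|\delta_k| .
\end{equation}
Apply \eqref{detect} with $X^1=X^a_k$ and $X^2=X(k)$. This gives $E_{k+1}\le qE_k+C|\delta_k|$, and \eqref{conv} follows by iteration.

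(b) Point values of $b$ in $D$ are bounded linear functionals on $\cV$. So by Proposition~\ref{prop bounds}(a), a ball of fixed radius about $X(k)$ lies in $K$, and $\cG$ has uniformly bounded first and second derivatives on it. For small $E_k$ it follows that
\[
X^a_k-X(k)=\alpha(\alpha+G^*G)^{-1}\big(\tilde X_k-X(k)\big)+O(E_k^2+|\delta_k|).
\]
The operator $\alpha(\alpha+G^*G)^{-1}$ has norm at most $1$, and $\alpha G(\alpha+G^*G)^{-1}$ has norm at most $\sqrt\alpha$. Hence $X^a_k\in K$ and \eqref{analysis} holds, provided $E_k$ and $|\delta_k|$ are below a threshold independent of $k$. As before, $E_{k+1}\le qE_k+C|\delta_k|$. If $\delta$ is small, induction shows that the threshold is never exceeded.

(c) Apply \eqref{detect} to $X'(k)$ and $X(k)$. The last term tends to zero, so $\n{X'(k)-X(k)}\to0$. Estimate \eqref{linest} covers the intermediate times.
\end{proof}

\subsection{Proof of the Results for the Periodic 2D Equations}

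\begin{proof}[\bf Proof of Theorem~\ref{thm 2D}]
Propositions~\ref{prop UC} and~\ref{prop bounds} hold on $\mathbb T^2$ with the same proofs. We take $1/\eps\in\mathbb N$ and use the three phases $\xi\cdot x$ with $\xi\in\{(1,0),(0,1),(1,1)\}$. Layers are replaced by expansions $e^{i\xi\cdot x/\eps}\sum_j\eps^jz_j(t,x)$ with smooth periodic coefficients. The model problems in Lemma~\ref{lem layer} become algebraic. The inverse Stokes operator raises the order by two, and acts on the leading coefficient as $|\xi|^{-2}$ times the orthogonal projection onto $\xi^\perp$. All coefficients again depend locally on the input.

Perturb $f$ in the direction $\nu|\xi|^2\xi^\perp e^{i\xi\cdot x/\eps}$. Then $\bar v$ has order $2$ and leading coefficient $\xi^\perp$. The term $B\cdot\nabla\bar v$ in the induction equation gives $\bar c$ order $3$ and leading coefficient $i(B\cdot\xi)\xi^\perp/(\lambda|\xi|^2)$.

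Consider an open set on which $\beta=0$. There the leading source for $\dot v$ is $-w\cdot\nabla\bar v$. So $\dot v$ has order $3$ and leading coefficient $-i(w\cdot\xi)\xi^\perp/(\nu|\xi|^2)$. The leading source for $\dot c$ is $B\cdot\nabla\dot v-w\cdot\nabla\bar c$. So $\dot c$ has order $4$ and leading coefficient
\begin{equation}\label{2Dsymbol}
\frac1{\lambda|\xi|^4}\Big(\frac1\nu+\frac1\lambda\Big)(B\cdot\xi)(w\cdot\xi)\,\xi^\perp .
\end{equation}
Suppose that $B\neq0$ on this set and that \eqref{2Dsymbol} vanishes there for all three $\xi$. At each point $B\cdot\xi\ne0$ for at least two of them, so $w=0$. Then $Z$ vanishes on a time interval, by Step 7 of Lemma~\ref{lem symbol}. This replaces Lemma~\ref{lem symbol}(b).

The proof of Lemma~\ref{lem probe} applies with $\Sigma$ a disc, $\beta$ in place of $\beta\cdot n$, and
\[
\psi_\eps=\eps^m\sum_\xi\sum_{k=1}^8\nu|\xi|^2\xi^\perp\cos(k\xi\cdot x/\eps).
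\]
In condition (II) we now require $\beta=0$ and $|B|\ge1/j$ on $\Sigma$. The proof of Theorem~\ref{thm unique}(c) then gives a residual set of forces with this property: if a triple has $\beta=0$ and $B\not\equiv0$ on an open set, then $Z\equiv0$. Taking $Z=X^1-X^2$ proves the first assertion.

For the second, require \eqref{detect} for all $X^1,X^2\in K$. The limit triple in its proof has $\beta=0$, and hence $B=B^2$, on $(0,1)\times D$. If $B^2$ vanished on this set, the induction equation would give $g=0$ on $D$. So $Z\equiv0$, which is the required contradiction. The rest of the proof of Theorem~\ref{thm DA} is unchanged.
\end{proof}

\section{Concluding Remarks}
For a generic drive, the ambiguities of the kinematic inverse problem disappear once the flow is required to obey its own equations of motion. The toroidal field and the temperature, neither of which is directly visible from outside, are recovered along with the velocity.

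The results are qualitative. The number of sensors comes from a compactness argument, and we have no bound for it in terms of the physical parameters. Since the proof uses small scales at the wall and unique continuation, the constants may be very large. Genericity is meant in the sense of Baire, the drive is assumed known, and in 3D the regularity of the reference solution is a hypothesis. The globally convergent algorithm requires an approximate nonconvex minimization, while the linear feedback is shown to converge only locally. We make no claim about nudging the induction equation alone, so there is no conflict with the computations in \cite{HJ19}. It would be interesting to find an explicit globally convergent feedback, and to decide whether the boundary temperature can be recovered together with the state.

\section{Appendix}

\begin{proof}[\bf Proof of Proposition~\ref{prop UC}]
We use the following Carleman estimate. Let $a\ge0$, and let $\psi=d(x)-c(t-t')^2$ with $d$ smooth, $c>0$ and $\nabla d(x_1)\ne0$. Put $\varphi=e^{\Lambda\psi}$ with $\Lambda$ large. Then, for all large $s$ and all $z\in H^2$ supported in a small neighborhood of $(t_1,x_1)$,
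\[
\iint\big(s^3|z|^2+s|\nabla z|^2\big)e^{2s\varphi}\le C\iint|(a\pt-\Delta)z|^2e^{2s\varphi}.
\]
For $a>0$ see \cite[Section 3]{Yam09}. For $a=0$ this is the elliptic estimate \cite[Section 3]{LRL12}, applied at each time.

Suppose that $\Phi=0$ on $I\times\{|x-x_0|<r\}$, and that $\{|x-x_0|\le R\}\subset D$. Fix $[t_0-\delta,t_0+\delta]\subset I$, and for $r\le\rho\le R$ put
\[
\psi_\rho=1-|x-x_0|^2/\rho^2-(t-t_0)^2/\delta^2 .
\]
If $\Phi$ does not vanish on $\{\psi_R>0\}$, take the smallest $\rho$ for which $\{\psi_\rho\ge0\}$ meets the support of $\Phi$, say at $(t_1,x_1)$. Then $|x_1-x_0|\ge r$, and $\psi_\rho\leq0$ on the support.

Let $\psi=\psi_\rho-|x-x_1|^2-(t-t_1)^2$. It has the required form, vanishes at $(t_1,x_1)$, and is negative elsewhere on the support. Apply the estimate to each component of $\Phi$ times a cutoff equal to $1$ near $(t_1,x_1)$, and add. For large $s$ the terms $|\Phi|+|\nabla\Phi|$ are absorbed. The commutator terms are supported where $\psi\le-\delta'$ for some $\delta'>0$. Letting $s\to\infty$ shows that $\Phi=0$ near $(t_1,x_1)$, a contradiction.

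Since $t_0$ is arbitrary, $\Phi=0$ on $I\times\{|x-x_0|<R\}$. A chain of balls completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop bounds}]
This is the usual semilinear theory \cite[Chapter 3]{Hen81}. The nonlinear terms are supported in $\Omega$, and each is the product of an $H^1$ function and a first derivative of an $H^1$ function. So they lie in $L^{3/2}(\Omega)$. By interpolation, $D(A^{1/4})\subset L^3(\Omega)$ and $D(A^{3/4})\subset W^{1,3}(\Omega)$. Also $\cE$ maps $C^1(\partial\Omega)$ to $H^1(\Omega)$. By duality, $F$ is a continuous polynomial from $\cV\times C^1$ to $D(A^{-1/4})$. The spectral theorem gives
\[
\n{e^{-tA}}_{D(A^{-1/4})\to\cV}\le C|t|^{-3/4}\qquad(|\arg t|\le\pi/4).
\]
The contraction principle in Duhamel's formula therefore gives local solutions, depending smoothly on the data, with a lifespan depending only on $M$. Gronwall's inequality with the kernel $t^{-3/4}$ gives \eqref{linest}, also for sources in $D(A^{-1/4})$. Applying it to differences of solutions and to the first two variational equations proves (a).

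The same contraction works for complex times in a sector with vertex at any point of $[0,T]$. So $X$ is holomorphic and bounded in $\cV$ on a complex neighborhood of $[t_0,T]$ whose size depends only on $M$ and $t_0$. On successively smaller neighborhoods we use Cauchy's estimates and the identity
\[
X=A^{-1}\big(F(X,\mu)-\pt X\big).
\]
First it bounds $X$ in $D(A^{3/4})$. The nonlinear terms are then bounded in $L^2$, so $X$ is bounded in $H^2_*$ by \eqref{elliptic}. If $X$ is bounded in $H^k_*$ with $k\ge2$, then it is holomorphic with values in that space. Then $\pt X$ and the nonlinear terms are bounded in $H^{k-1}_*$, and \eqref{elliptic} bounds $X$ in $H^{k+1}_*$. This proves (b).

Part (c) follows from (b) and the theorems of Rellich and Arzel\`a--Ascoli. Convergence in $\Omega'$ follows from convergence in $\Omega$, because $b=\cB(\nabla\times b)$.
\end{proof}

\end{document}
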